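\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ch}{ch}

\title{Moduli of smooth surfaces with many lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J25, 14J70, 14N20, 14J60}

\begin{document}

\begin{abstract}
We prove that smooth complex surfaces of degree $d$ in $\PP^3$ containing a configuration of lines of reduced valency at least $(2+\varepsilon)d$ depend on $O(\varepsilon^{-3})$ moduli, uniformly in $d$. The constant $2$ is optimal. The same bound holds for all smooth surfaces with at least $(17/4+\varepsilon)d^2$ lines. We also exhibit, in every degree $d\ge5$, a family with two moduli whose members have asymptotically at least as many lines as the Fermat surface.
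\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
The ground field is $\CC$. Throughout, $X\subset\PP^3$ is a smooth surface of degree $d\ge3$, and $\Phi(X)$ is the number of its lines.

Quartic surfaces with many lines are well understood. One has $\Phi(X)\le64$ by work of Segre~\cite{segre} and Rams--Sch\"utt~\cite{rs}. Degtyarev, Itenberg and Sert\"oz~\cite{dis} proved that many lines force rigidity: up to projective equivalence, only finitely many quartics have more than $52$ lines. Veniani~\cite{veniani} completed the list of their equations and wrote down a one-parameter family with $52$ lines. These results on rigidity rest on the Torelli theorem for K3 surfaces and on lattice theory.

For $d\ge5$ much less is known. The Fermat surface has $3d^2$ lines, while the classical bound of Clebsch is
\begin{equation}\label{eq:clebsch}
\Phi(X)\le d(11d-24)<11d^2 .
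\end{equation}
Its lower order terms were improved by Segre and by Bauer and Rams~\cite{br}. Under additional hypotheses, an idea of Segre gives $d(7d-12)$, see~\cite{bs}. Miyaoka~\cite{miyaoka} studied lines by means of inequalities between Chern numbers. Recently Yu and Zhu~\cite{yz} found a pencil of quintics with $85$ lines.

Here we show that many lines force rigidity in every degree, up to a number of parameters that does not depend on the degree. For comparison, the moduli space of all smooth surfaces of degree $d$ has dimension about $d^3/6$. The \emph{number of moduli} of a family of surfaces is the dimension of its image in this space.

Let $\cL$ be a set of lines on $X$. A point $x$ lying on $m_x\ge2$ lines of $\cL$ is a \emph{multiple point} of $\cL$. We define the \emph{reduced valency} of $l\in\cL$ by
\[
v(l):=\frac12\sum_{x\in l}m_x ,
\]
where $x$ runs over the multiple points. If no three lines of $\cL$ are concurrent, then $v(l)$ is the number of other lines of $\cL$ meeting $l$.

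\begin{theorem}\label{thm:valency}
There is an absolute constant $C$ with the following property. For all $d\ge3$ and $\varepsilon>0$, the smooth surfaces of degree $d$ containing a non-empty set of lines $\cL$ with
\[
v(l)\ge(2+\varepsilon)d\quad\text{for all } l\in\cL
\]
have at most $C\varepsilon^{-3}$ moduli.
\end{theorem}

The constant $2$ cannot be lowered: there are configurations with $v(l)=2d-2$ and at least $6d-14$ moduli (\S\ref{subsec:grids}). The hypothesis holds in every degree, with $\varepsilon=1$, for the Fermat surface. The conclusion cannot be strengthened to finiteness, because configurations with $v(l)\ge3d-2$ can still move (\S\ref{subsec:elliptic}).

The second theorem makes no assumption on how the lines meet.

\begin{theorem}\label{thm:number}
There is an absolute constant $C$ such that, for all $d\ge3$ and $\varepsilon>0$, the smooth surfaces of degree $d$ with
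\[
\Phi(X)\ge\Bigl(\frac{17}4+\varepsilon\Bigr)d^2
\]
have at most $C\varepsilon^{-3}$ moduli.
\end{theorem}

In both theorems one can take $C=3520^3$, and the bound holds already for first-order deformations. In the opposite direction, the asymptotic count $3d^2$ of the Fermat surface does not force rigidity.

\begin{proposition}\label{prop:family}
For every $d\ge5$ there is a family of smooth surfaces of degree $d$ with two moduli whose members contain at least $3d^2-8d+8$ lines.
\end{proposition}

We do not determine the maximum of $\Phi(X)$, nor do we know whether surfaces as in Theorem~\ref{thm:number} exist for large $d$. Unlike the constant $2$, the constant $17/4$ is not claimed to be optimal.

The proofs apply Bogomolov's inequality to a bundle built from the deformations themselves. A space $W$ of first-order deformations defines, along each line, a subbundle of the trivial bundle $W^\vee\otimes\cO_X$, and the subbundles of two intersecting lines overlap. We modify the trivial bundle along the lines with a fractional weight $\alpha$. If the lines meet often enough, the result is unstable. The main point is that $\alpha$ can be taken as small as a constant times $1/d$. The destabilizing subsheaf then has degree $O(d)$, so by a theorem of Max Noether it involves only boundedly many deformations. We discard these and repeat; the process ends after boundedly many steps.

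Fractional modifications along curves go back to Miyaoka (see~\cite{miyaoka}) and Langer~\cite{langer}. Bogomolov's inequality was applied to bundles of this kind attached to arrangements by Panov and de Borbon~\cite{panov,dbp}. That many incidences leave few degrees of freedom was shown for points and lines, by linear algebra, by Dvir, Garg, Oliveira and Solymosi~\cite{dgos}.

\subsection{Contents of the paper}
In \S\ref{sec:sheaves} we collect the general results that we need. In \S\ref{sec:deformations} we describe first-order deformations of a surface with its lines and their behavior at multiple points. The main estimate is proved in \S\ref{sec:moving}, and the two theorems are deduced in \S\ref{sec:many}. The examples are in \S\ref{sec:examples}.

\section{Sheaves and Chern numbers}\label{sec:sheaves}

A sheaf is \emph{generically generated} if its global sections generate it at the generic point.

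\subsection{Bogomolov's inequality}
Let $Z$ be a smooth projective surface and $H$ a nef divisor with $H^2>0$. The degree of a torsion-free sheaf $\cE$ is $\deg\cE=c_1(\cE)\cdot H$, and its slope is the degree divided by the rank. Let $\mu_{\max}(\cE)$ be the slope of the maximal destabilizing subsheaf.

\begin{lemma}\label{lem:bogomolov}
If $\cE$ is a generically generated vector bundle on $Z$, then
\[
2\ch_2(\cE)\,H^2\le\mu_{\max}(\cE)\deg\cE .
\]
\end{lemma}

\begin{proof}
Let $\cG_i$ be the Harder--Narasimhan factors of $\cE$, with ranks $r_i$ and slopes $\mu_i$. The last factor is generically generated, so all $\mu_i\ge0$. Bogomolov's inequality for semistable sheaves (which holds for such an $H$ by \cite[Theorem 7.3.3]{hl}) and the Hodge index theorem give
\[
2\ch_2(\cG_i)\le c_1(\cG_i)^2/r_i\le r_i\mu_i^2/H^2 .
\]
Now sum over $i$ and use $\mu_i^2\le\mu_{\max}(\cE)\mu_i$.
\end{proof}

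\subsection{Sheaves of small degree}
On $X\subset\PP^3$, degrees are taken with respect to the plane section $H$. We use the following consequence of Max Noether's theorem \cite[Theorem 2.1]{hartshorne}: if $k\ge0$ is an integer, a line bundle of degree at most $kd$ on a smooth plane curve of degree $d$ has at most $\binom{k+2}2$ independent sections.

\begin{lemma}\label{lem:sections}
If $\cG$ is a generically generated torsion-free sheaf of rank $\kappa$ on $X$, then
\[
h^0(\cG)\le\Bigl(\frac{\deg\cG}d+2\kappa\Bigr)^3 .
\]
\end{lemma}

\begin{proof}
Let $D$ be a divisor of degree at most $kd$, with $k\ge0$. Restricting $D,D-H,D-2H,\ldots$ to a smooth plane section gives
\[
h^0(\cO_X(D))\le\sum_{j=0}^k\binom{j+2}2=\binom{k+3}3\le(k+1)^3 .
\]
Saturate a non-zero section of $\cG$, pass to the quotient and repeat. This gives a filtration of $\cG$ whose factors are torsion-free of rank one and of degrees $d_i\ge0$. Each factor embeds in a line bundle of the same degree. Hence $h^0(\cG)\le\sum(\lceil d_i/d\rceil+1)^3$, and the claim follows.
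\end{proof}

\subsection{Langer's inequality}\label{subsec:langer}
Let $Y$ be a smooth projective surface and $D=\sum a_iD_i$, where $a_i\in\QQ\cap(0,1]$. Suppose that at each of its singular points $x$ the support of $D$ is analytically isomorphic to a union of lines through the origin of $\CC^2$. Let $\Sigma$ be the set of these points. For $x\in\Sigma$, let $a_x$ be the sum of the coefficients of the branches at $x$, and assume $a_x\le2$. If a multiple of $K_Y+D$ is effective, then \cite[Theorems 0.1 and 8.3]{langer} give
\begin{equation}\label{eq:langer}
(K_Y+D)^2\le3\Bigl(e(Y)-\sum a_i\,e(D_i\setminus\Sigma)+\sum_{x\in\Sigma}(e_x-1)\Bigr).
\end{equation}
Here $e$ is the topological Euler number. The local orbifold Euler number $e_x$ satisfies $e_x\le(1-a_x/2)^2$, and $e_x=(1-a)(1-b)$ at a node with coefficients $a,b$.

\section{Deformations of surfaces with lines}\label{sec:deformations}

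\subsection{First-order deformations}\label{subsec:first-order}
Let $F$ be an equation of $X$. For a line $l\subset X$ we have $l^2=2-d$, and the normal bundle $N_l\cong\cO_l(1)^{2}$ of $l$ in $\PP^3$ fits into the exact sequence
\[
0\longrightarrow\cO_l(2-d)\longrightarrow N_l\xrightarrow{\ dF\ }\cO_l(d)\longrightarrow0 .
\]
In particular, $dF$ is injective on $H^0(N_l)\cong\CC^4$. For a set of lines $\cL$ on $X$, put
\[
V(X,\cL):=\{G\in H^0(\cO_X(d))\mid G|_l\in dF(H^0(N_l))\text{ for all }l\in\cL\}.
\]
The condition $G|_l=dF(\nu_l(G))$ defines linear maps $\nu_l\colon V(X,\cL)\to H^0(N_l)$.

Consider the scheme parametrizing smooth surfaces of degree $d$ together with $|\cL|$ distinct lines on them. Its Zariski tangent space at $(X,\cL)$ is $V(X,\cL)$. The hypotheses of Theorems~\ref{thm:valency} and~\ref{thm:number} define constructible subsets of finitely many such schemes. Therefore it suffices to bound $\dim V(X,\cL)$ at the points of these subsets.

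\subsection{Moving lines}\label{subsec:moving}
Fix a subspace $W\subset V(X,\cL)$. A line $l\in\cL$ \emph{moves under $W$} if $\nu_l|_W\ne0$; otherwise it is \emph{fixed}. Thus $l$ is fixed if and only if all $G\in W$ vanish on $l$. We denote the set of moving lines by $\cL_W$. Multiple points and reduced valencies always refer to the whole set $\cL$.

For $l\in\cL_W$, let $Q_l$ be the image of the map $W\otimes\cO_l\to N_l$ given by $\nu_l$. It is a globally generated subsheaf of $\cO_l(1)^2$, so it is a vector bundle of rank $q_l\in\{1,2\}$ with $0\le\deg Q_l\le2$. Dually, we obtain a subbundle
\[
S_l:=Q_l^\vee\subset W^\vee\otimes\cO_l,\qquad\deg S_l\ge-2 .
\]
For $x\in l$, let $o_l(x)$ be the smallest vanishing order at $x$ of $G|_l$ for $G\in W$.

\begin{lemma}\label{lem:base}
Every moving line satisfies $\sum_{x\in l}o_l(x)+(d-2)q_l\le2d-2$.
\end{lemma}

\begin{proof}
The sum is the length of the cokernel of $dF\colon Q_l\to\cO_l(d)$, so it is at most $d$. If $q_l=2$, this cokernel is a quotient of $N_l/Q_l$, which has length at most $2$.
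\end{proof}

\subsection{Multiple points}
Let $x$ be a multiple point and $m=m_x$. Choose affine coordinates $y_1,y_2,z$ centered at $x$ with tangent plane $z=0$, so that $X$ is locally a graph $z=\varphi(y_1,y_2)$. The $m$ lines lie in the tangent plane, so $\varphi$ vanishes to order at least $m$. Trivialize $\cO_X(d)$ near $x$ so that $dF$ becomes $dz-d\varphi$.

Let $l$ be one of the $m$ lines and $t$ an affine parameter on $l$ vanishing at $x$. A section of $N_l$ is represented by a vector field whose components have degree at most $1$ in $t$. Hence every $G\in W$ satisfies
\begin{equation}\label{eq:gap}
G|_l=c_0+c_1t+O(t^{m-1})
\end{equation}
for some constants $c_0,c_1$.

The trivialization also defines a local section $\mathrm{ev}$ of $W^\vee\otimes\cO_X$, whose value at a point $p$ is $G\mapsto G(p)$. If $l$ moves, the map $W\otimes\cO_l\to\cO_l(d)$ factors through $Q_l$. Therefore
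\begin{equation}\label{eq:ev}
\sigma_l:=t^{-o_l(x)}\,\mathrm{ev}|_l
\end{equation}
is a local section of $S_l$ that does not vanish at $x$.

Fix an integer $M\ge2$. A \emph{weighted frame} at $x$ is a frame $(s_i)$ of $W^\vee\otimes\cO_X$ near $x$ together with numbers $\beta_i\ge0$ such that $2\beta_i\in\mathbb Z$. The \emph{weight} of a local section $\sum c_is_i$ of $W^\vee\otimes\cO_l$ is
\[
\min_i\,(M\operatorname{ord}_xc_i+\beta_i).
\]
The next lemma measures how much the bundles $S_l$ overlap at $x$.

\begin{lemma}\label{lem:local}
One can choose a weighted frame at $x$, and a local frame of $S_l$ for each moving line $l\ni x$, with the following property. If $\gamma_{l,x}$ is the sum of the weights of the frame of $S_l$, then
\[
g_x:=\sum_l(2\gamma_{l,x}-q_l)-\sum_i\beta_i^2\ \ge\ \sum_l\Bigl(\frac m2-o_l(x)\Bigr),
\]
where $l$ runs over the moving lines through $x$.
\end{lemma}

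\begin{proof}
Suppose we are given a subbundle $B\subset W^\vee\otimes\cO_X$ of rank $\delta$ near $x$, a number $\beta\ge1$ with $2\beta\in\mathbb Z$, and $m'$ \emph{marked} moving lines through $x$. We require that, for each marked line, $\sigma_l$ be congruent to a section of $B|_l$ modulo $t^j$ for some $j$ with $Mj\ge\beta$.

Let $P\subset W^\vee$ be spanned by the fibers at $x$ of $B$ and of all the $S_l$. For a marked line, these two fibers share the vector $\sigma_l(x)\neq0$, so
\[
\dim P-\delta\le\sum q_l-m' .
\]
Take a frame of $B$ and give it weight $\beta$. Add constant sections of weight $1$ completing it at $x$ to a basis of $P$, and then constant sections of weight $0$ completing it to a basis of $W^\vee$. Every local section of $S_l$ has weight at least $1$. If $l$ is marked, then $\sigma_l$ has weight at least $\beta$, and we include it in the frame of $S_l$. We obtain
\begin{equation}\label{eq:gx}
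g_x\ge\sum q_l+2(\beta-1)m'-\delta\beta^2-\Bigl(\sum q_l-m'\Bigr)=(2\beta-1)m'-\delta\beta^2 .
\end{equation}
We distinguish three cases.

(a) Some $G\in W$ does not vanish at $x$. Then all $m$ lines move and $o_l(x)=0$. Let $B$ be spanned by $\mathrm{ev}$, mark all lines and take $\beta=m$. By \eqref{eq:gx}, $g_x\ge m^2-m\ge m^2/2$.

In the remaining cases all $G\in W$ vanish at $x$. By \eqref{eq:gap}, a moving line then has $o_l(x)=1$ or $o_l(x)\ge m-1\ge m/2$.

(b) Either $m=2$, or no moving line has $o_l(x)=1$. Then the right-hand side of the claim is at most $0$. Taking $B=0$ and $m'=0$ gives $g_x\ge0$.

(c) We have $m\ge3$ and $o_l(x)=1$ for some $l$. Let $B$ be the constant subbundle spanned by the functionals $G\mapsto\partial G/\partial y_i(x)$ for $i=1,2$, so that $\delta\in\{1,2\}$. Mark the lines with $o_l(x)=1$ and take $\beta=m/2$. By \eqref{eq:gap}, the requirement on $\sigma_l$ holds with $j=m-2$, since $M(m-2)\ge m/2$. If $\delta=2$, then $m'=m$; if $\delta=1$, then $m'\ge m-1$. In both cases $\delta\beta\le m'$, so \eqref{eq:gx} gives $g_x\ge(m/2-1)m'$. The unmarked lines contribute at most $0$ to the right-hand side of the claim.
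\end{proof}

\section{The valency of moving lines}\label{sec:moving}

This section is devoted to the following result, which holds for an arbitrary set of lines.

\begin{theorem}\label{thm:main}
Let $\cL$ be a set of lines on $X$ and $\varepsilon>0$. There is a subspace $W\subset V(X,\cL)$ of codimension at most $(880/\varepsilon)^3$ such that
\begin{equation}\label{eq:main}
\sum_{l\in\cL_W}\bigl(v(l)-2d+2\bigr)\le\varepsilon d\,|\cL_W| .
\end{equation}
\end{theorem}

If $d<16/\varepsilon$, then $\dim V(X,\cL)<(2d)^3<(32/\varepsilon)^3$ and we can take $W=0$. From now on we suppose $d\ge16/\varepsilon$. We put $M:=\lfloor\varepsilon d/8\rfloor\ge2$ and $\alpha:=1/M$, so that
\begin{equation}\label{eq:alpha}
\frac8{\varepsilon d}\le\alpha\le\frac{12}{\varepsilon d}.
\end{equation}

\subsection{A vector bundle on a covering}\label{subsec:bundle}
Let $W\subset V(X,\cL)$ be any subspace. Let $Y\to X$ be the blow-up of all multiple points, with exceptional curves $e_x$. The strict transforms $\tilde l$ of the lines of $\cL$ are pairwise disjoint. They satisfy $\tilde l^2=2-d-k_l$, where $k_l$ is the number of multiple points on $l$.

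Kawamata's construction \cite[Theorem 17]{kawamata} gives a finite Galois covering $f\colon Z\to Y$, with $Z$ smooth, such that
\[
f^*\tilde l=M\,l',\qquad f^*e_x=2M\,e_x' .
\]
Here the curves $l'$ and $e'_x$ are smooth, possibly disconnected, and meet transversally. Let $n=\deg f$, and write $H$ also for the pullback of the plane section to $Z$. Then
\begin{gather*}
H^2=nd,\qquad H\cdot l'=n\alpha,\qquad H\cdot e_x'=0,\\
l'^2=n\alpha^2(2-d-k_l),\qquad(2e'_x)^2=-n\alpha^2,\qquad2e'_x\cdot l'=n\alpha^2\quad\text{for }x\in l .
\end{gather*}

We enlarge the bundle $W^\vee\otimes\cO_Z$ in two steps. First, choose frames as in Lemma~\ref{lem:local} at every multiple point. Let $\cE_0$ be the bundle equal to $\bigoplus_i\cO_Z(2\beta_ie'_x)\,s_i$ near each $e'_x$ and to $W^\vee\otimes\cO_Z$ away from these curves.

Next, for $l\in\cL_W$, let $S'_l\subset\cE_0|_{l'}$ be the subbundle that coincides generically with the pullback of $S_l$. Let $\cE$ be the sheaf of rational sections of $\cE_0$ with at most simple poles along the curves $l'$, $l\in\cL_W$, and with polar parts in $S_l'$. It is a vector bundle, and there is an exact sequence
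\[
0\longrightarrow\cE_0\longrightarrow\cE\longrightarrow\bigoplus_{l\in\cL_W}S'_l\otimes\cO_{l'}(l')\longrightarrow0 .
\]
The bundle $\cE$ is generically generated. As a subsheaf of $W^\vee\otimes\CC(Z)$, it is invariant under the Galois group of $f$.

\begin{proposition}\label{prop:chern}
We have $\deg\cE\le2n\alpha|\cL_W|$ and
\[
\frac2n\ch_2(\cE)\ge\alpha^2\sum_{l\in\cL_W}\bigl(v(l)-2d+2\bigr)-4\alpha|\cL_W| .
\]
\end{proposition}

\begin{proof}
The first claim holds because $\deg\cE=n\alpha\sum q_l$.

At a point of $l'\cap e'_x$, the parameter $t$ of $l$ vanishes to order $2M$. Hence a section of weight $\gamma$ pulls back to a section of $\cE_0|_{l'}$ vanishing to order $2\gamma$. There are $n\alpha^2/2$ such points, and the map $l'\to l$ has degree $n\alpha$. It follows that
\[
\deg S'_l\ge-2n\alpha+n\alpha^2\sum_{x\in l}\gamma_{l,x}.
\]
Each multiple point contributes $-n\alpha^2\sum_i\beta_i^2$ to $2\ch_2(\cE_0)$. By the Grothendieck--Riemann--Roch theorem,
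\[
2\ch_2(\cE)=2\ch_2(\cE_0)+\sum_{l\in\cL_W}\bigl(2\deg S'_l+q_l\,l'^2\bigr).
\]
Distributing the terms $q_lk_l$ among the multiple points, we find
\[
\frac2n\ch_2(\cE)\ge\alpha^2\Bigl(\sum_xg_x-(d-2)\sum_{l\in\cL_W}q_l\Bigr)-4\alpha|\cL_W| .
\]
By Lemma~\ref{lem:local}, $\sum_xg_x\ge\sum_{l\in\cL_W}\bigl(v(l)-\sum_{x\in l}o_l(x)\bigr)$. We conclude by Lemma~\ref{lem:base}.
\end{proof}

\subsection{Discarding deformations}
Let $r_l(W)\le4$ be the rank of the linear map $\nu_l|_W$, and put $R(W):=\sum_{l\in\cL}r_l(W)$.

\begin{proposition}\label{prop:step}
If $W$ does not satisfy \eqref{eq:main}, then there are an integer $w>0$ and a subspace $W'\subset W$ such that
\[
R(W')\le R(W)-w,\qquad\dim W/W'\le\Bigl(\frac{20\,w}{\varepsilon d^2}\Bigr)^3 .
\]
\end{proposition}

\begin{proof}
By assumption $\cL_W$ is not empty. Proposition~\ref{prop:chern} and \eqref{eq:alpha} give
\[
2\ch_2(\cE)\ge\tfrac12\,n\alpha^2\varepsilon d\,|\cL_W| ,
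\]
so Lemma~\ref{lem:bogomolov} yields $\mu_{\max}(\cE)\ge n\alpha\varepsilon d^2/4$.

Let $\cE_1\subset\cE$ be the maximal destabilizing subsheaf (possibly $\cE$ itself) and $\kappa$ its rank. Being unique, it is Galois invariant, so its generic fiber comes from a subspace of $W^\vee\otimes\CC(X)$. This subspace defines a saturated subsheaf $\cA\subset W^\vee\otimes\cO_X$ of rank $\kappa$, and $\deg\cA\le0$.

At a general point $p$ of a moving line $l$, the sheaf $\cA$ is a subbundle. Let $w_l$ be the dimension of the intersection of the fibers $\cA(p)$ and $S_l(p)$ in $W^\vee$, and put $w:=\sum_{l\in\cL_W}w_l$. The pullback of $\cA$ has colength $w_l$ in $\cE_1$ at each generic point of $l'$. Along every other curve of positive degree, the two sheaves agree generically. Hence $\deg\cE_1=n(\deg\cA+\alpha w)$, and so
\[
\deg\cA+\alpha w\ge\kappa\,\alpha\varepsilon d^2/4 .
\]
Therefore $w>0$ and, by \eqref{eq:alpha},
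\[
\kappa\le\frac{4w}{\varepsilon d^2},\qquad\frac{\deg\cA^\vee}d\le\frac{\alpha w}d\le\frac{12w}{\varepsilon d^2}.
\]
The sheaf $\cA^\vee$ is generically generated by $W$. Let $W'$ be the kernel of $W\to H^0(\cA^\vee)$. The bound on $\dim W/W'$ follows from Lemma~\ref{lem:sections}.

Finally, let $T\subset W^\vee$ be the annihilator of $W'$; then $\cA\subset T\otimes\cO_X$. For $l\in\cL_W$, let $U_l\subset W^\vee$ be the image of the transpose of $\nu_l|_W$; then $S_l\subset U_l\otimes\cO_l$. Hence
\[
r_l(W)-r_l(W')=\dim(T\cap U_l)\ge w_l .
\]
Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $V(X,\cL)$ and apply Proposition~\ref{prop:step} as long as \eqref{eq:main} fails. The process ends because $R$ decreases. By \eqref{eq:clebsch}, the integers $w^{(1)},w^{(2)},\ldots$ that it produces have sum at most $4|\cL|<44d^2$. The last subspace therefore has codimension at most
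\[
\sum_j\Bigl(\frac{20\,w^{(j)}}{\varepsilon d^2}\Bigr)^3\le\Bigl(\frac{880}\varepsilon\Bigr)^3. \qedhere
\]
\end{proof}

\section{Surfaces with many lines}\label{sec:many}

In both proofs we show that the subspace $W$ of Theorem~\ref{thm:main} is zero. Two elementary facts will be used. First, if $W\ne0$, then at most $d^2$ lines are fixed, since they lie in a divisor of degree $d^2$. Second, if $\Gamma$ is the sum of $N$ distinct lines, then the number of ordered pairs of distinct intersecting lines among them is
\begin{equation}\label{eq:hodge}
\Gamma^2+(d-2)N\le\frac{N^2}d+(d-2)N
\end{equation}
by the Hodge index theorem.

\subsection{Configurations of large valency}

\begin{proof}[Proof of Theorem~\ref{thm:valency}]
Let $W$ be as in Theorem~\ref{thm:main}. Every line satisfies $v(l)-2d+2>\varepsilon d$, so \eqref{eq:main} forces all lines to be fixed. Since $m-1\ge m/2$ for $m\ge2$, each line meets at least $v(l)>2d$ others. By \eqref{eq:hodge}, $|\cL|>d^2$. Hence $W=0$ and $\dim V(X,\cL)\le(880/\varepsilon)^3$.
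\end{proof}

\begin{remark}
The tangent planes along a line $l$ define a map $l\to\PP^1$ of degree $d-1$. Its ramification index at a multiple point $x$ is at least $m_x-1$. By the Riemann--Hurwitz formula, $\sum_{x\in l}(m_x-2)\le2d-4$, so $l$ meets at most $v(l)+d-2$ other lines of $\cL$. Thus Theorem~\ref{thm:valency} applies whenever every line of $\cL$ meets at least $(3+\varepsilon)d$ others, whatever the multiple points are.
\end{remark}

\subsection{Arbitrary configurations}
Many lines must meet often. We need a version of this principle (cf.~\cite{miyaoka}) which counts only the intersections on moving lines.

\begin{lemma}\label{lem:many}
Let $d\ge4$ and $\cL=\cL_0\sqcup\cL_1$, with $|\cL_0|\le d^2$. Then
\[
\sum_{l\in\cL_1}\bigl(v(l)-2d\bigr)\ge(d-1)\bigl(4|\cL|-17d^2+16d\bigr).
\]
\end{lemma}

\begin{proof}
Put $N_i=|\cL_i|$. Let $D=\sum a_l\,l$, where $a_l=1/2$ on $\cL_1$ and $a_l=1/4$ on $\cL_0$. For a multiple point $x$, write $a_x=\sum_{l\ni x}a_l$ and $b_x=\sum_{l\ni x}a_l^2$. We have
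\[
(K_X+D)^2=K_X^2+2(d-4)\sum a_l-(d-2)\sum a_l^2+\sum_x(a_x^2-b_x).
\]
Blow up the points with $a_x>2$, and add the exceptional curves with coefficient $1$ to the strict transform of $D$. Each such blow-up lowers the left-hand side of \eqref{eq:langer} by $(a_x-2)^2$. The bracket on the right-hand side equals $e(X)-2\sum a_l$ plus one term for each multiple point. This term is $a_x+e_x-1$ if $a_x\le2$, and $a_x-1$ if $a_x>2$.

Since $K_X$ is effective, \eqref{eq:langer} applies. Using $3e(X)-K_X^2=2d(d-1)^2$, we get
\begin{equation}\label{eq:tau}
(2d-2)\sum a_l-(d-2)\sum a_l^2-2d(d-1)^2\le\sum_x\tau_x ,
\end{equation}
where
\[
\tau_x=\begin{cases}
3(a_x+e_x-1)-a_x^2+b_x\le b_x-a_x^2/4&\text{if }a_x\le2,\\
1-a_x+b_x\le1-a_x/2<0&\text{if }a_x>2.
\end{cases}
\]

Suppose that $x$ lies on $i$ lines of $\cL_1$ and $j$ lines of $\cL_0$, and let $m=i+j$. We claim that
\begin{equation}\label{eq:taux}
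\tau_x\le\frac{im}{16}+\frac{j(j-1)}{32}.
\end{equation}
This is clear if $a_x>2$. If $i=j=1$, then $e_x=3/8$ and both sides equal $1/8$. Otherwise it follows from
\[
64\Bigl(\frac{im}{16}+\frac{j(j-1)}{32}-b_x+\frac{a_x^2}4\Bigr)=8i(m-2)+3j(j-2)\ge0 .
\]

The sum of $im$ over all multiple points is $2\sum_{l\in\cL_1}v(l)$. The sum of $j(j-1)$ is at most $(2d-2)N_0$, by \eqref{eq:hodge} and $N_0\le d^2$. Multiplying \eqref{eq:tau} by $8$ and using \eqref{eq:taux}, we obtain
\[
\sum_{l\in\cL_1}v(l)\ge(6d-4)N_1+\Bigl(3d-\frac52\Bigr)N_0-16d(d-1)^2 .
\]
Therefore
\[
\sum_{l\in\cL_1}\bigl(v(l)-2d\bigr)\ge(d-1)\bigl(4N_1+3N_0-16d(d-1)\bigr).
\]
It remains to note that $4N_1+3N_0\ge4|\cL|-d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
A cubic surface has only $27$ lines, so $d\ge4$. Let $\cL$ be the set of all lines on $X$, and apply Theorem~\ref{thm:main} with $\varepsilon/4$ in place of $\varepsilon$. If $W\ne0$, then Lemma~\ref{lem:many} applies to $\cL_1=\cL_W$ and gives
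\[
\sum_{l\in\cL_W}\bigl(v(l)-2d\bigr)\ge4\varepsilon d^2(d-1)\ge3\varepsilon d^3 .
\]
By \eqref{eq:main} and \eqref{eq:clebsch}, the same sum is at most $\frac{11}4\varepsilon d^3$, a contradiction. Hence $W=0$ and $\dim V(X,\cL)\le(3520/\varepsilon)^3$.
\end{proof}

\section{Some explicit families}\label{sec:examples}

\subsection{Reduced valency $2d-2$}\label{subsec:grids}
Let $A_1,\ldots,A_d,B_1,\ldots,B_d$ be general linear forms, and let $X$ be a general member of the pencil
\[
A_1\cdots A_d=\lambda\,B_1\cdots B_d .
\]
No point lies on four of the $2d$ planes, so $X$ is smooth along the base locus. It is smooth elsewhere by Bertini's theorem. It contains the $d^2$ lines $A_i=B_j=0$. Each of them meets $2d-2$ of the others, and no three are concurrent, so $v(l)=2d-2$.

The planes and $\lambda$ depend on $6d+1$ parameters. Each plane is spanned by lines of $X$, so a given surface arises in finitely many ways. Hence the family has at least $6d-14$ moduli. This shows that the constant $2$ in Theorem~\ref{thm:valency} is optimal.

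By contrast, each line on the Fermat surface contains two points of multiplicity $d$ and $2d$ double points, so it has reduced valency $3d$.

\subsection{Reduced valency at least $3d-2$}\label{subsec:elliptic}
Let $E$ be an elliptic curve, and identify $\PP^3$ with the linear system of effective divisors of degree $4$ on $E$ with sum $0$. For $k\ge3$, multiplication by $k$ induces a morphism $\psi\colon\PP^3\to\PP^3$ of topological degree $k^6$, hence given by forms of degree $d=k^2$. The divisors containing two given points $a,b$ form a line $l_{a,b}$, and $\psi(l_{a,b})=l_{ka,kb}$.

A general plane $\Pi$ is a general point of the dual space, where $E$ is embedded as a quartic curve. This point lies on two secants of $E$. Thus $\Pi$ contains two lines $l_{a_1,b_1}$ and $l_{a_2,b_2}$, where $(a_1,b_1,a_2,b_2)$ is a general quadruple with sum $0$. The surface $X=\psi^{-1}(\Pi)$ has degree $d$ and is smooth by Bertini's theorem. It contains the $2d^2$ lines $l_{a,b}$ with $(ka,kb)=(a_i,b_i)$, $i=1,2$.

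Consider such a line, say with $i=1$. Its points are the divisors $\{a,b,p,-a-b-p\}$. Such a point lies on another of our lines whenever $p\ne a,b$ and $kp\in\{a_1,b_1,a_2\}$. By generality, this gives $3d-2$ distinct multiple points, so $v(l)\ge3d-2$.

A coordinate on $l_{a,b}$ is $\wp(p+(a+b)/2)$. The multiple points with $kp=b_1$ have coordinates $\wp(u+\tau)$, where $2u=a+3b$ and $\tau\in E[k]\setminus\{0\}$. The cross-ratio of four of them is a non-constant function of $u$, because it degenerates when $2u=-\tau_1-\tau_2$. On a given surface, only finitely many cross-ratios of intersection points of lines occur. Hence the family has at least one modulus.

\subsection{A family with $3d^2-8d+8$ lines}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
Put $m=d-2\ge3$, and let $X_{a,b}$ be defined by
\[
F_{a,b}=(x_0x_1+a\,x_2x_3)(x_0^m+x_1^m)+(x_2x_3+b\,x_0x_1)(x_2^m+x_3^m).
\]
The form $F_{0,0}$ is a sum of two squarefree binary forms in disjoint variables. So $X_{0,0}$ is smooth, and so is the general $X_{a,b}$.

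If $\zeta^m=1$, the restriction of $F_{a,b}$ to the line $x_0=ux_2$, $x_1=\zeta ux_3$ is
\[
x_2x_3(x_2^m+x_3^m)\bigl(\zeta u^{m+2}+au^m+b\zeta u^2+1\bigr).
\]
For general $a,b$, the last factor has $m+2$ distinct non-zero roots, which gives $m(m+2)$ lines. Exchanging $x_2$ and $x_3$ gives $m(m+2)$ more. There are also the $m^2$ lines $x_0^m+x_1^m=x_2^m+x_3^m=0$ and the four lines $x_0x_1=x_2x_3=0$. These lines are distinct, and their number is
\[
2m(m+2)+m^2+4=3d^2-8d+8 .
\]

To see that there are two moduli, it suffices to show that
\[
G=a\,x_2x_3(x_0^m+x_1^m)+b\,x_0x_1(x_2^m+x_3^m)
\]
is the derivative of $F_{0,0}$ along a linear vector field only if $a=b=0$. Both $G$ and $F_{0,0}$ are invariant under the matrices $\operatorname{diag}(\zeta,\zeta^{-1},\eta,\eta^{-1})$ with $\zeta^m=\eta^m=1$. Since $m\ge3$, averaging over this group makes the vector field diagonal. The derivative then involves only the monomials of $F_{0,0}$, none of which occurs in $G$.
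\end{proof}

\begin{remark}
For $d=4$, the four lines $x_0x_1=x_2x_3=0$ form a quadrangle consisting of two pairs of twin lines, as on some of the quartics with $52$ lines in~\cite{veniani}. The quintics with $79$ lines and the surface of degree $10$ with $356$ lines found by Yu and Zhu~\cite{yz} are, after rescaling the coordinates, special members of the family $X_{a,b}$.
\end{remark}

\end{document}
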